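# On the Best Constant in the Sylvester Inequality for Normal Matrices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper concerns the estimate of Bhatia, Davis and McIntosh for the equation $AX-XB=C$ with normal coefficients. We prove that their constant, which comes from an extremal problem in Fourier analysis, is not the best possible. The proof rests on a rigidity theorem for Schur multipliers.

The estimate reads as follows. If $A$ and $B$ are normal matrices whose spectra lie at distance at least $\delta>0$, then
$$\delta\,\|X\|\ \le\ c\,\|AX-XB\|$$
for all $X$. Here $\|\cdot\|$ is the operator norm, and $c$ denotes the least constant that works for matrices of all sizes. According to [BDM], $c$ is at most
$$\kappa\ =\ \inf\{\,\|f\|_{L^1(\mathbb C)}\ :\ \hat f(z)=1/z\ \text{ for } |z|\ge 1\,\}.$$
The inequality controls the perturbation of eigenvalues and spectral subspaces of normal matrices; see [Bh, Chapter VII] and [BR].

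Bhatia, Davis and Koosis [BDK] showed that $\kappa<2.91$. Hörmander and Bernhardsson [HB] computed $\kappa=2.90388\ldots$, and the extremal function was recently characterized in [BORS]. These results determine what the Fourier method can deliver, but they do not say whether the method loses anything. For Hermitian matrices it does not: the analogue of $\kappa$ on the line is $\pi/2$ [SN], and McEachin [M1] proved that $\pi/2$ is optimal for the matrix inequality. For normal matrices, as far as we know, the question whether $c=\kappa$ has remained open, and the known bounds are $\pi/2\le c\le\kappa$.

We answer the question in the negative, and we raise the lower bound. By theorem 4.2 and proposition 4.4 below,
$$2.4198\ldots\ =\ \frac{\pi^{3/2}\,\Gamma(\frac18)\,\Gamma(\frac38)}{2\,\Gamma(\frac14)^2\,\Gamma(\frac58)\,\Gamma(\frac78)}\ \le\ c\ <\ \kappa\ =\ 2.90388\ldots.$$
The Fourier constant also fails to be optimal when the separation of the spectra is measured by any other norm on the plane. It is optimal, however, when the *real parts* of the spectra are at distance $\delta$. In that case we find the best constant exactly: it is $\Gamma(\frac14)^4/8\pi^2=2.1884\ldots$. We do not determine the value of $c$ itself, and our argument gives no numerical estimate for $\kappa-c$.

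Here is the idea of the proof. The real and imaginary parts of $A$ and $B$ generate an action $T\mapsto T(\xi)$ of the plane on matrices. The Fourier method writes $X=\int f(\xi)\,C(\xi)\,d\xi$. It uses only one fact about the matrix coefficients of $C(\xi)$, namely that their frequencies avoid a disc. But the same is true of the products $C(\xi+\alpha)\,C(\xi+\beta)^*\,C(\xi+\gamma)$. If the Fourier bound is nearly attained, then $C(\xi)$ acts on a suitable pair of vectors almost like a scalar, and the coefficients of these products almost factor. In the limit, the frequencies that occur generate a coset of a closed subgroup, and this coset must still avoid the disc. On the line there is such a coset, the odd integers. In the plane, the analytic nature of the minimizing function $f$ rules one out.

Two ingredients have precedents. The passage from functions on a group to Toeplitz matrices in lemma 2.7 is the standard transference argument for Schur multipliers [Be, BF]. Closure under triple products is also the mechanism behind the description of contractive idempotent Schur multipliers in [KP].

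We set up the Fourier bound in §2 and characterize the case of equality in §3. The results on the Sylvester equation follow in §4. Sections 5 and 6, which are independent of each other, treat spectral subspaces and commuting tuples. Two explicit integrals needed in §4 are evaluated in the last section.

## 2. Schur multipliers and the Fourier bound

For $z,\xi\in\mathbb R^m$ and $f\in L^1(\mathbb R^m)$ we put
$$e_z(\xi)=e^{i\langle z,\xi\rangle},\qquad \hat f(z)=\int f\,e_z\,. \tag{2.1}$$
Hermitian inner products are written $(\,\cdot\,,\cdot\,)$ and are linear in the first variable.

Let $S\subset\mathbb R^m$ be closed and non-empty. An *$S$-configuration* is a pair of finite sequences $a_1,\dots,a_p$ and $b_1,\dots,b_q$ in $\mathbb R^m$ with $a_j-b_k\in S$ for all $j,k$. A function $h$ on $S$ then acts on $p\times q$ matrices by $(h\circ T)_{jk}=h(a_j-b_k)\,T_{jk}$. We define
$$c(h,S)\ =\ \sup\,\|h\circ T\|, \tag{2.2}$$
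where the supremum extends over all $S$-configurations and all $T$ with $\|T\|\le1$.

A configuration determines two unitary representations of $\mathbb R^m$, namely $U_\xi=\operatorname{diag}(e_{a_j}(\xi))$ and $V_\xi=\operatorname{diag}(e_{b_k}(\xi))$. We set
$$T(\xi)\ =\ U_\xi\,T\,V_\xi^*. \tag{2.3}$$
The $(j,k)$ entry of $T(\xi)$ is $e_{a_j-b_k}(\xi)\,T_{jk}$. Hence
$$\hat f\circ T\ =\ \int f(\xi)\,T(\xi)\,d\xi\,, \tag{2.4}$$
which gives the Fourier bound of [BDM]:
$$c(h,S)\ \le\ \kappa(h,S)\ :=\ \inf\{\,\|f\|_1\ :\ \hat f=h\ \text{on } S\,\}. \tag{2.5}$$

By a *coset* we shall mean a set $Z=z_0+\Lambda$, with $\Lambda$ a closed subgroup of $\mathbb R^m$. Let $\Lambda^\perp$ be the group of all $\gamma$ such that $e_\lambda(\gamma)=1$ for every $\lambda\in\Lambda$. We call $u\in L^\infty(\mathbb R^m)$ *$Z$-periodic* if
$$u(\,\cdot+\gamma)\ =\ e_{z_0}(\gamma)\,u\qquad(\gamma\in\Lambda^\perp). \tag{2.6}$$
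Cosets contained in $S$ provide lower bounds.

**2.7 Lemma.** *Let $Z\subset S$ be a coset, $u$ a $Z$-periodic function, and $f\in L^1$. Then*
$$\Big|\int u f\Big|\ \le\ c(\hat f,S)\,\|u\|_\infty .$$

*Proof.* Suppose first that $u=\sum u_ze_z$ is a finite sum over points $z\in Z$. The differences $z-z_0$ that occur generate a free abelian subgroup of $\Lambda$ of finite rank. Let $\Phi$ be a box in this subgroup, relative to some basis. The points $z_0+\lambda$ and $\mu$, for $\lambda,\mu\in\Phi$, form an $S$-configuration. Put $T_{\lambda\mu}=u_{z_0+\lambda-\mu}$. Then $(Ty,x)$ is the mean value over $\mathbb R^m$ of the trigonometric polynomial
$$u\cdot\Big(\sum y_\mu e_\mu\Big)\cdot\overline{\Big(\sum x_\lambda e_{z_0+\lambda}\Big)},$$
so $\|T\|\le\|u\|_\infty$. For the constant unit vectors $x,y$ we have
$$\big((\hat f\circ T)\,y,\,x\big)\ =\ \sum_z u_z\,\hat f(z)\,\frac{\#\big(\Phi\cap(\Phi+z-z_0)\big)}{\#\Phi}\,.$$
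As the box grows, this tends to $\sum u_z\hat f(z)=\int uf$.

In the general case, convolution with an approximate identity lets us assume that $u$ is continuous. Then $\bar e_{z_0}u$ is a bounded continuous function on $\mathbb R^m/\Lambda^\perp$. This group is the product of a torus and a vector space, and its characters are the $e_\lambda$ with $\lambda\in\Lambda$. We cut the function off outside a large cube in the vector space, periodize, and take Fejér means. This exhibits $u$ as a pointwise limit of finite sums of the kind already treated, all bounded by $\|u\|_\infty$. The lemma follows by dominated convergence. ∎

## 3. The case of equality

The *spectrum* $\operatorname{sp}(u)$ of $u\in L^\infty(\mathbb R^m)$ is the support of its distributional Fourier transform, with the sign chosen so that $\operatorname{sp}(e_z)=\{z\}$. Thus $z\notin\operatorname{sp}(u)$ precisely when $\int ug=0$ for all Schwartz functions $g$ with $\hat g$ supported close to $z$. The spectrum is non-empty unless $u=0$. The functions with spectrum in $S$ form a weak-$*$ closed subspace of $L^\infty$.

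We shall use a classical consequence of Wiener's lemma:
$$\text{if } z\in\operatorname{sp}(u),\ \text{then } e_z \text{ lies in the weak-$*$ closed span of the translates of } u. \tag{3.1}$$
Indeed, suppose $e_z$ does not lie in this span. Then some $g_0\in L^1$ annihilates all translates of $u$ and has $\hat g_0(z)\ne0$. By Wiener's lemma, every Schwartz function $g$ with $\hat g$ supported close to $z$ lies in $g_0*L^1$. Hence $\int ug=0$ for all such $g$.

**3.2 Theorem.** *Suppose $f\in L^1(\mathbb R^m)$ is non-zero almost everywhere, and put $s=\bar f/|f|$. The following conditions are equivalent:*

*a) $c(\hat f,S)=\|f\|_1$;*

*b) there is a coset $Z$ with $\operatorname{sp}(s)\subset Z\subset S$;*

*c) there is a coset $Z\subset S$ such that $s$ is $Z$-periodic.*

We isolate the main step, since it will be needed again in §6.

**3.3 Lemma.** *Consider a sequence of $S$-configurations, with matrices $T_n$ of uniformly bounded norm and unit vectors $x_n,y_n$. Let $s\in L^\infty$ be non-zero, and suppose that*
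$$\|T_n(\xi)\,y_n-s(\xi)\,x_n\|\to0,\qquad \|T_n(\xi)^*x_n-\overline{s(\xi)}\,y_n\|\to0 \tag{3.4}$$
*for almost every $\xi$. Then there is a coset $Z$ with $\operatorname{sp}(s)\subset Z\subset S$.*

*Proof.* Fix $k\ge0$ and $\alpha_0,\dots,\alpha_{2k}\in\mathbb R^m$. Form the alternating product
$$W_n\ =\ T_n(\alpha_0)\,T_n(\alpha_1)^*\,T_n(\alpha_2)\cdots T_n(\alpha_{2k-1})^*\,T_n(\alpha_{2k}).$$
This matrix has the same shape as $T_n$. Hence $(W_n(\xi)y_n,x_n)$ is a trigonometric polynomial with spectrum in $S$, and it is bounded uniformly in $n$. By (2.3),
$$W_n(\xi)\ =\ T_n(\xi+\alpha_0)\,T_n(\xi+\alpha_1)^*\cdots T_n(\xi+\alpha_{2k}).$$
We apply the factors to $y_n$ one at a time and use (3.4). It follows that $(W_n(\xi)y_n,x_n)$ converges almost everywhere, and therefore weak-$*$, to
$$s(\xi+\alpha_0)\ \overline{s(\xi+\alpha_1)}\ s(\xi+\alpha_2)\cdots\overline{s(\xi+\alpha_{2k-1})}\ s(\xi+\alpha_{2k}). \tag{3.5}$$

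Let $\mathcal V$ be the weak-$*$ closed span of all the functions (3.5). We have just shown that each element of $\mathcal V$ has spectrum in $S$. Moreover,
$$u,v,w\in\mathcal V\quad\Longrightarrow\quad u\,\bar v\,w\in\mathcal V. \tag{3.6}$$
This is clear when $u,v,w$ have the form (3.5). It extends to $\mathcal V$ one variable at a time, because the triple product is separately weak-$*$ continuous.

Now put $Z=\{z: e_z\in\mathcal V\}$. This is a closed subset of $S$. Since $\mathcal V$ contains the translates of $s$, (3.1) gives $\operatorname{sp}(s)\subset Z$; in particular, $Z$ is not empty. By (3.6), $Z$ is closed under $(z_1,z_2,z_3)\mapsto z_1-z_2+z_3$. Therefore $Z$ is a coset. ∎

*Proof of theorem 3.2.* Assume a). By (2.4), there are $S$-configurations, contractions $T_n$ and unit vectors $x_n,y_n$ such that the functions $\phi_n(\xi)=(T_n(\xi)y_n,x_n)$ satisfy $\int f\phi_n\to\|f\|_1$. Since $f=|f|\,\bar s$, we get
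$$\int|f|\,\big(1-\operatorname{Re}(\bar s\,\phi_n)\big)\ \longrightarrow\ 0. \tag{3.7}$$
The integrand is non-negative, and $|f|>0$ almost everywhere. After passing to a subsequence, we may therefore assume that $\operatorname{Re}(\bar s\phi_n)\to1$ almost everywhere. The squares of both norms in (3.4) are at most $2-2\operatorname{Re}(\bar s\phi_n)$. Lemma 3.3 now gives b).

Assume b), with $Z=z_0+\Lambda$, and let $\gamma\in\Lambda^\perp$. The Fourier transform of $s$ is a distribution of finite order supported in $Z$. The function $z\mapsto e_z(\gamma)-e_{z_0}(\gamma)$ vanishes on $Z$, so some power of it annihilates this distribution [H, Theorem 2.3.3]. Equivalently, an iterated difference of the $L^\infty$-valued sequence
$$n\ \longmapsto\ e_{z_0}(-n\gamma)\,s(\,\cdot+n\gamma)$$
vanishes. The sequence is thus a polynomial in $n$. It is bounded, hence constant, and this proves c).

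Finally, c) implies a) by lemma 2.7 with $u=s$, together with (2.5). ∎

## 4. The Sylvester equation for normal matrices

We now take $m=2$ and identify $\mathbb R^2$ with $\mathbb C$. For a convex open set $Q\ne\mathbb C$ containing the origin, we abbreviate
$$c(Q)=c(z^{-1},\,\mathbb C\setminus Q),\qquad \kappa(Q)=\kappa(z^{-1},\,\mathbb C\setminus Q). \tag{4.1}$$
In orthonormal eigenbases of two normal matrices $A$ and $B$, the equation $AX-XB=C$ reads $X_{jk}=C_{jk}/(a_j-b_k)$. Hence $c(Q)$ is the least constant such that $\|X\|\le c(Q)\,\|AX-XB\|$ whenever no difference $a_j-b_k$ of eigenvalues lies in $Q$. One may restrict to square matrices, by repeating eigenvalues and padding $X$ with zeros. For the unit disc $\mathbb D$, the numbers $c(\mathbb D)$ and $\kappa(\mathbb D)$ are the constants $c$ and $\kappa$ of the introduction.

**4.2 Theorem.** *If $Q$ is bounded, then $c(Q)<\kappa(Q)$. In particular, $c<\kappa$.*

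**4.3 Theorem.** *For the strip $Q=\{|\operatorname{Re}z|<1\}$,*
$$c(Q)\ =\ \kappa(Q)\ =\ \frac{\Gamma(\frac14)^4}{8\pi^2}\,.$$

An unbounded $Q$ which is symmetric about the origin is a strip. Among the symmetric sets, therefore, the Fourier bound is optimal for the strips and for no others.

**4.4 Proposition.** *The constant $c$ satisfies*
$$c\ \ge\ \frac{\pi^{3/2}\,\Gamma(\frac18)\,\Gamma(\frac38)}{2\,\Gamma(\frac14)^2\,\Gamma(\frac58)\,\Gamma(\frac78)}\,.$$

The estimate of [BDM] holds for all unitarily invariant norms, and for operators on Hilbert space. The improvement does as well.

**4.5 Corollary.** *The inequality $\delta\|X\|\le c\,\|AX-XB\|$, with the same constant $c<\kappa$, holds for matrices in every unitarily invariant norm. In the operator norm, it holds for all bounded normal operators $A,B$ whose spectra lie at distance at least $\delta$.*

*Proof.* By duality, a Schur multiplier has the same norm for the trace norm $\|\cdot\|_{\rm tr}$ as for the operator norm. The $k$-th Ky Fan norm of $T$ is the minimum of $\|T'\|_{\rm tr}+k\|T''\|$ over all decompositions $T=T'+T''$. So the bound holds for the Ky Fan norms, and hence for all unitarily invariant norms [Bh, Chapter IV].

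For operators, choose normal $A',B'$ within $\epsilon$ of $A,B$, with finite spectra contained in those of $A,B$. Unit vectors $x,y$ lie in finite dimensional reducing subspaces of $A'$ and $B'$, respectively. Compressing to these subspaces, we find
$$\delta\,|(Xy,x)|\ \le\ c\,\big(\|AX-XB\|+2\epsilon\|X\|\big).$$
Now let $\epsilon\to0$. ∎

In order to apply theorem 3.2, we need to know that the infimum in (2.5) is attained. For the disc this is part of the analysis in [HB].

**4.6 Lemma.** *Let $Q\subset\mathbb R^m$ be bounded, open and convex. Let $f_*$ be an integrable function on $\mathbb R^m$ with values in $\mathbb C$ or in $\mathbb R^m$. Among the integrable functions $f$ with $\hat f=\hat f_*$ outside $Q$, there is one of least $L^1$ norm.*

*Proof.* Let $f_*+g_n$ be a minimizing sequence. Choose a Schwartz function $\chi$ with $\hat\chi=1$ on $Q$. Then $g_n=g_n*\chi$, so the $g_n$ are uniformly bounded and equicontinuous. A subsequence converges locally uniformly, and as tempered distributions, to a function $g$. By Fatou's lemma, $g$ is integrable and $\|f_*+g\|_1$ does not exceed the infimum. The continuous function $\hat g$ vanishes outside $\bar Q$, hence outside $Q$. ∎

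We write $\bar\partial=\frac12(\partial_{\xi_1}+i\,\partial_{\xi_2})$. Then
$$z\,e_z=-2i\,\bar\partial e_z\,,\qquad\text{and}\qquad f_0(\xi)=\frac1{2\pi i\,\xi}\ \ \text{has Fourier transform}\ \ \frac1z\,. \tag{4.7}$$

*Proof of theorem 4.2.* The set $Q$ contains a disc about the origin, so $\kappa(Q)$ is finite. By lemma 4.6 there is a function $f$ with $\hat f=1/z$ outside $Q$ and $\|f\|_1=\kappa(Q)$. The Fourier transform of $f-f_0$ has compact support. Hence $f-f_0$ is the restriction of an entire function of two variables, and we can write
$$2\pi i\,f(\xi)=\frac{E(\xi,\bar\xi)}{\xi}\,,\qquad E\ \text{entire on }\mathbb C^2,\qquad E(0,v)=1\ \ \text{for all } v\in\mathbb C. \tag{4.8}$$
In particular, $f\neq0$ almost everywhere. The entire function $E^\sharp(u,v)=\overline{E(\bar v,\bar u)}$ satisfies
$$\overline{2\pi i\,f(\xi)}=\frac{E^\sharp(\xi,\bar\xi)}{\bar\xi}\,,\qquad E^\sharp(u,0)=1\ \ \text{for all } u\in\mathbb C. \tag{4.9}$$

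Suppose that $c(Q)=\kappa(Q)$. By theorem 3.2, $s=\bar f/|f|$ is $Z$-periodic for some coset $Z=z_0+\Lambda$ disjoint from $Q$. Since $0\notin Z$, the subgroup $\Lambda$ is proper, so $\Lambda^\perp$ contains some $\gamma\neq0$. Now $s^2=\bar f/f$. With $\theta=e_{z_0}(2\gamma)$, we obtain
$$\overline{f(\xi+\gamma)}\ f(\xi)\ =\ \theta\ f(\xi+\gamma)\ \overline{f(\xi)}.$$
We insert (4.8) and (4.9) and clear denominators:
$$(u+\gamma)\,v\ E^\sharp(u+\gamma,v+\bar\gamma)\,E(u,v)\ =\ \theta\,u\,(v+\bar\gamma)\ E(u+\gamma,v+\bar\gamma)\,E^\sharp(u,v). \tag{4.10}$$
This identity between entire functions holds on the totally real plane $v=\bar u$, hence on all of $\mathbb C^2$. We evaluate it at $(u,v)=(0,-\bar\gamma)$. The right hand side is zero. The left hand side is
$$-|\gamma|^2\,E^\sharp(\gamma,0)\,E(0,-\bar\gamma)\ =\ -|\gamma|^2\ \ne\ 0.$$
This contradiction proves the theorem. ∎

*Proof of theorem 4.3.* Write $\xi=\xi_1+i\xi_2$, and consider
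$$f(\xi)\ =\ \frac1{2\pi i}\cdot\frac{2\xi_2}{\sinh 2\xi_2}\cdot\frac{\sin\bar\xi}{|\xi|^2}\,. \tag{4.11}$$
By lemma 7.2, $\hat f(z)=1/z$ for $|\operatorname{Re}z|\ge1$, and $\|f\|_1=\Gamma(\frac14)^4/8\pi^2$. The function $s=\bar f/|f|=i\sin\xi/|\sin\xi|$ changes sign under $\xi\mapsto\xi+\pi$. It is therefore $Z$-periodic for the coset $Z=1+2\mathbb Z+i\mathbb R$, which avoids the strip. Theorem 3.2 gives $c(Q)=\|f\|_1$. Since $c(Q)\le\kappa(Q)\le\|f\|_1$, all three numbers agree. ∎

*Proof of proposition 4.4.* We use the Gaussian integers of odd norm:
$$Z=1+\Lambda,\qquad \Lambda=(1+i)\,\mathbb Z[i],\qquad \Lambda^\perp=\pi(1+i)\,\mathbb Z[i]. \tag{4.12}$$
This coset avoids $\mathbb D$. A function is $Z$-periodic exactly when it changes sign under translation by each of the two generators $\gamma_\pm=\pi(1\pm i)$ of $\Lambda^\perp$.

Let $\wp$ be the Weierstrass function of the square lattice $\Lambda^\perp$, and let $D$ be a fundamental square centered at $0$. Modulo the lattice, $\wp$ has a single zero, which is double and lies at $\frac12(\gamma_++\gamma_-)$. Hence $\wp=\psi^2$ for an odd meromorphic function $\psi$ with residue $1$ at the origin. Each of the translations by $\gamma_\pm$ multiplies $\psi$ by a sign. Both signs are negative, because $\psi$ is odd and $\psi(\gamma_\pm/2)\neq0$.

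For $z\in Z$, the product $\psi\,e_z$ is therefore periodic. On $D$ we have $\bar\partial\psi=\pi\delta_0$. Integrating by parts and using (4.7), we find
$$\frac1{2\pi i}\int_D\psi\,e_z\ =\ -\frac1{\pi z}\int_D\psi\ \bar\partial e_z\ =\ \frac1z\qquad(z\in Z). \tag{4.13}$$

Now take any $f\in L^1$ with $\hat f=1/z$ outside $\mathbb D$, and put
$$G(\xi)\ =\ \sum_{\gamma\in\Lambda^\perp}e_1(\gamma)\,f(\xi+\gamma).$$
Then $\int_{\mathbb C}uf=\int_DuG$ for every $Z$-periodic $u$. Taking $u=e_z$ and comparing with (4.13), we see that $e_1G$ and $e_1\psi/2\pi i$ have the same Fourier coefficients on $\mathbb C/\Lambda^\perp$. Thus $G=\psi/2\pi i$. Lemma 2.7, applied to $u=\bar\psi/|\psi|$, gives
$$c\ \ge\ \frac1{2\pi}\int_D|\wp|^{1/2}. \tag{4.14}$$
The right hand side is evaluated in lemma 7.3. ∎

## 5. Spectral subspaces

For a normal matrix $A$, let $P_A(K)$ denote the spectral projection attached to a set $K\subset\mathbb C$. Let $c'$ be the least constant such that
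$$\operatorname{dist}(K_1,K_2)\ \|P_A(K_1)\,P_B(K_2)\|\ \le\ c'\,\|A-B\| \tag{5.1}$$
for all normal $A,B$ of equal size and all non-empty $K_1,K_2$. The theorem of [BDM] on spectral subspaces asserts that $c'\le\kappa$. In the Hermitian case, the Fourier constant $\pi/2$ is optimal here too [M2].

**5.2 Theorem.** *The constant $c'$ satisfies $\ \pi/\sqrt2\le c'\le c<\kappa$.*

*Proof.* Write $P=P_A(K_1)$ and $P'=P_B(K_2)$. View $X=PP'$ as a map from the range of $P'$ to the range of $P$. Then $AX-XB=P(A-B)P'$, so $c'\le c$.

For the lower bound, put $L=2\pi\mathbb Z[i]$ and
$$\phi(\xi)\ =\ \tfrac12\operatorname{dist}\big(\xi,\ L+\pi(1+i)\big)-\tfrac12\operatorname{dist}(\xi,L). \tag{5.3}$$
This real function is $L$-periodic, has Lipschitz constant at most $1$, and takes the value $\pi/\sqrt2$ at the origin. It changes sign under translation by $\pi(1+i)$. Its Fourier series $\sum\phi_ze_z$ therefore involves only points of the coset $Z$ in (4.12).

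Let $\Phi$ be a large square in $\mathbb Z[i]$. On $\ell^2(\Phi)$, let $A$ be multiplication by $z$, and let $H$ be the Hermitian matrix $(\phi_{z-w})$. Then $H$ is a compression of multiplication by $\phi$. By (4.7), $[A,H]$ is a compression of multiplication by $-2i\,\bar\partial\phi$, a function of modulus $|\nabla\phi|$. Thus
$$\|[A,H]\|\le1,\qquad \|H\|\to\|\phi\|_\infty\ge\pi/\sqrt2\quad\text{as }\Phi\text{ grows}. \tag{5.4}$$

We take $K_1=\Lambda$ and $K_2=Z$, which lie at distance $1$, and $B=e^{itH}Ae^{-itH}$ with $t>0$. By (5.4), $\|A-B\|\le t$. The matrix $H$ is off-diagonal with respect to $P=P_A(K_1)$, so
$$\|P_A(K_1)\,P_B(K_2)\|\ =\ \|P\,e^{itH}(1-P)\|\ =\ t\,\|H\|+O(t^2).$$
Letting $t\to0$ gives $c'\ge\|H\|$, and (5.4) completes the proof. ∎

## 6. Commuting tuples

The Fourier method extends to several commuting Hermitian matrices [MP]. Let $A=(A_1,\dots,A_m)$ and $B=(B_1,\dots,B_m)$ be two such tuples, whose joint spectra lie at Euclidean distance at least $1$. Their joint eigenvalues form an $S$-configuration for $S=\{|z|\ge1\}$. For $\omega\in\mathbb R^m$, put
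$$C_\omega\ =\ \sum_j\omega_j\,(A_jX-XB_j).$$
Let $c_m$ be the least constant for which, in all such cases,
$$\|X\|\ \le\ c_m\,\max_{|\omega|=1}\|C_\omega\|. \tag{6.1}$$

The derivative of $X(\xi)$ in the direction $\omega$ is $\partial_\omega X(\xi)=i\,C_\omega(\xi)$. Call an integrable vector field $f:\mathbb R^m\to\mathbb R^m$ *admissible* if $i\sum_j z_j\hat f_j(z)=1$ on $S$. For admissible $f$, a comparison of entries shows that
$$X\ =\ \int\partial_{f(\xi)}X(\xi)\,d\xi\,. \tag{6.2}$$
Hence $c_m\le\kappa_m$, where $\kappa_m$ is the infimum of $\int|f|$ over all admissible $f$. For $m=1$, both numbers equal $\pi/2$ [SN, M1].

**6.3 Theorem.** *For every $m\ge2$, $\ c_m<\kappa_m$.*

*Proof.* Averaging over the orthogonal group preserves admissibility and does not increase $\int|f|$. An averaged field is radial, and so is its Fourier transform. Admissibility then means that $\hat f(z)=-iz/|z|^2$ on $S$.

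The function $-iz/|z|^2$ is the transform of a constant multiple $f_0$ of $\xi/|\xi|^m$. Cutting it off smoothly near $z=0$ produces an admissible field, so $\kappa_m$ is finite. By lemma 4.6, and after averaging once more, there is a minimizer of the form $f(\xi)=F(|\xi|)\,\xi/|\xi|$. The difference $f-f_0$ is real analytic, since its transform has compact support. Hence $F\ne0$ almost everywhere. Let $\sigma$ be the sign of $F$.

Suppose that $c_m=\kappa_m$. Then there are configurations and matrices $X_n$ with $\max_\omega\|C_\omega\|\le1$ and $\|X_n\|\to\kappa_m$. Choose unit vectors with
$$X_ny_n=\|X_n\|\,x_n,\qquad X_n^*x_n=\|X_n\|\,y_n. \tag{6.4}$$
The radial derivative $D_n(\xi)$ of $X_n(\xi)$ is a contraction. By (6.2),
$$\|X_n\|\ =\ \int F(|\xi|)\,\big(D_n(\xi)y_n,\,x_n\big)\,d\xi\,.$$
We argue as in (3.7). Along a subsequence, both $D_n(\xi)y_n-\sigma(|\xi|)x_n$ and $D_n(\xi)^*x_n-\sigma(|\xi|)y_n$ tend to zero in norm almost everywhere.

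We now integrate along rays from the origin, starting from (6.4). By Fubini's theorem and dominated convergence, (3.4) holds with $T_n=X_n$ and
$$s(\xi)\ =\ \kappa_m+\int_0^{|\xi|}\sigma(r)\,dr .$$
The function $s$ is radial and non-zero. It is bounded, because the $X_n$ are.

Lemma 3.3 provides a coset with $\operatorname{sp}(s)\subset z_0+\Lambda\subset S$. The spectrum of $s$ is non-empty and rotation invariant, so it contains a sphere of radius at least $1$. For $m\ge2$, the differences of points of a sphere fill a ball. Hence $\Lambda=\mathbb R^m$, which is impossible because $0\notin S$. ∎

## 7. Two integrals

Both calculations reduce to the composition formula for Riesz potentials in the plane [St, Chapter V, §1]. With $g(x)=\Gamma(x)/\Gamma(1-x)$, the case we need is
$$\int_{\mathbb C}\frac{|w|^{2\alpha-2}}{|w-1|}\,dA(w)\ =\ \pi\,g(\alpha)\,g(\tfrac12-\alpha)\qquad(0<\alpha<\tfrac12). \tag{7.1}$$

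**7.2 Lemma.** *The function $f$ in (4.11) has $\|f\|_1=\Gamma(\frac14)^4/8\pi^2$. It satisfies $\hat f(z)=1/z$ for $|\operatorname{Re}z|\ge1$.*

*Proof.* Taking imaginary parts in the partial fraction expansion of the cotangent, we get
$$\sum_{n\in\mathbb Z}\frac1{|\xi+n\pi|^2}\ =\ \frac{\sinh2\xi_2}{2\xi_2\,|\sin\xi|^2}\,.$$
Hence $\sum_n|f(\xi+n\pi)|=1/(2\pi|\sin\xi|)$. The substitution $w=e^{2i\xi}$ and (7.1) give
$$\|f\|_1\ =\ \frac1{2\pi}\int_{0<\xi_1<\pi}\frac{dA(\xi)}{|\sin\xi|}\ =\ \frac1{4\pi}\int_{\mathbb C}\frac{|w|^{-3/2}}{|w-1|}\,dA(w)\ =\ \frac{g(\frac14)^2}4\,.$$
Since $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$, this is the asserted value.

Now let $z=x+iy$ with $x\ge1$, and fix $t=\xi_2\neq0$. As a function of $\xi_1$, the product $\sin(\xi_1-it)\,e^{ix\xi_1}$ is bounded in the upper half plane. The residue at $\xi_1=i|t|$ gives
$$\int_{\mathbb R}\frac{\sin(\xi_1-it)}{\xi_1^2+t^2}\,e^{ix\xi_1}\,d\xi_1\ =\ \frac{\pi i}{|t|}\,\sinh(|t|-t)\,e^{-x|t|}.$$
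Consequently $\int f(\xi_1+it)\,e^{ix\xi_1}\,d\xi_1$ equals $0$ for $t>0$ and $e^{xt}$ for $t<0$. Thus
$$\hat f(z)\ =\ \int_{-\infty}^0e^{(x+iy)t}\,dt\ =\ \frac1z\,.$$
The case $x\le-1$ follows, because $f$ is odd. ∎

**7.3 Lemma.** *For the Weierstrass function of a square lattice of side $\pi\sqrt2$, with fundamental square $D$,*
$$\frac1{2\pi}\int_D|\wp|^{1/2}\ =\ \frac{\pi^{3/2}}{2\,\Gamma(\frac14)^2}\ g(\tfrac18)\,g(\tfrac38).$$

*Proof.* Rotating the lattice does not change the integral, so we may take the lattice to be $\pi\sqrt2\,\mathbb Z[i]$. Then $\wp'^2=4\wp\,(\wp^2-\rho^2)$ for some $\rho>0$. The real half period determines $\rho$:
$$\frac\pi{\sqrt2}\ =\ \int_\rho^\infty\frac{dw}{2\sqrt{w(w^2-\rho^2)}}\ =\ \frac1{\sqrt\rho}\int_0^1\frac{dt}{\sqrt{1-t^4}}\ =\ \frac{\Gamma(\frac14)^2}{4\sqrt{2\pi\rho}}\,.$$
Hence $\rho^{-1/2}=4\pi^{3/2}/\Gamma(\frac14)^2$.

We substitute first $v=\wp/\rho$ and then $w=v^2$. Both maps have degree two, so
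$$\int_D|\wp|^{1/2}\ =\ \frac1{2\sqrt\rho}\int_{\mathbb C}\frac{|v|^{-1/2}}{|v^2-1|}\,dA(v)\ =\ \frac1{4\sqrt\rho}\int_{\mathbb C}\frac{|w|^{-5/4}}{|w-1|}\,dA(w).$$
By (7.1), the last integral equals $\pi\,g(\frac38)\,g(\frac18)$. Inserting the value of $\rho$ and dividing by $2\pi$ proves the lemma. In view of (4.14), this also finishes the proof of proposition 4.4. ∎

## References

[Be] G. Bennett, *Schur multipliers*, Duke Math. J. 44 (1977), 603–639.

[Bh] R. Bhatia, *Matrix Analysis*, Graduate Texts in Mathematics 169, Springer, 1997.

[BDK] R. Bhatia, C. Davis and P. Koosis, *An extremal problem in Fourier analysis with applications to operator theory*, J. Funct. Anal. 82 (1989), 138–150.

[BDM] R. Bhatia, C. Davis and A. McIntosh, *Perturbation of spectral subspaces and solution of linear operator equations*, Linear Algebra Appl. 52/53 (1983), 45–67.

[BR] R. Bhatia and P. Rosenthal, *How and why to solve the operator equation $AX-XB=Y$*, Bull. London Math. Soc. 29 (1997), 1–21.

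[BORS] A. Bondarenko, J. Ortega-Cerdà, D. Radchenko and K. Seip, *The Hörmander–Bernhardsson extremal function*, arXiv preprint, 2025.

[BF] M. Bożejko and G. Fendler, *Herz–Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group*, Boll. Un. Mat. Ital. A (6) 3 (1984), 297–302.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HB] L. Hörmander and B. Bernhardsson, *An extension of Bohr's inequality*, in: Boundary Value Problems for Partial Differential Equations and Applications, Masson, 1993, 179–194.

[KP] A. Katavolos and V. Paulsen, *On the ranges of bimodule projections*, Canad. Math. Bull. 48 (2005), 97–111.

[M1] R. McEachin, *A sharp estimate in an operator inequality*, Proc. Amer. Math. Soc. 115 (1992), 161–165.

[M2] R. McEachin, *Closing the gap in a subspace perturbation bound*, Linear Algebra Appl. 180 (1993), 7–15.

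[MP] A. McIntosh and A. Pryde, *A functional calculus for several commuting operators*, Indiana Univ. Math. J. 36 (1987), 421–439.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[SN] B. Sz.-Nagy, *Über die Ungleichung von H. Bohr*, Math. Nachr. 9 (1953), 255–259.
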